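\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont,mathtools}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Excess charge of reduced Hartree-Fock molecules]
{A short proof of the excess charge bound for reduced Hartree-Fock molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in reduced Hartree-Fock theory, $K$ nuclei of total
charge $Z$ cannot bind more than $Z+CK$ electrons. The constant $C$ is universal,
and the charges and positions of the nuclei are arbitrary. The argument rests on
the maximum principle and needs neither Thomas-Fermi theory nor an iteration over
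length scales.
\end{abstract}

\maketitle

\section{Introduction}

Fix $K\ge1$ nuclei with charges $z_1,\dots,z_K>0$ at distinct points
$R_1,\dots,R_K\in\R^3$, and put
\[
V_Z(x)=\sum_{j=1}^K\frac{z_j}{|x-R_j|},\qquad Z=\sum_{j=1}^Kz_j.
\]
The electronic states form the set $\mathcal P$ of self-adjoint operators $\gamma$
on $L^2(\R^3)$ with $0\le\gamma\le1$ and
$\tr[(1-\Delta)^{1/2}\gamma(1-\Delta)^{1/2}]<\infty$.
A state $\gamma$ has density $\rho_\gamma(x)=\gamma(x,x)$ and reduced
Hartree-Fock (RHF) energy
\[
\E^{\mathrm{RHF}}(\gamma)
=\tr\left[\left(-\frac12\Delta-V_Z\right)\gamma\right]
+\frac12\iint_{\R^3\times\R^3}\frac{\rho_\gamma(x)\rho_\gamma(y)}{|x-y|}\,dx\,dy.
\]
For real $N>0$, the ground state energy of $N$ electrons is
\[
E^{\mathrm{RHF}}(N,Z)
=\inf\{\E^{\mathrm{RHF}}(\gamma)\colon\gamma\in\mathcal P,\ \tr\gamma=N\}.
\]

The ionization conjecture asserts that this infimum can be attained only if $N-Z$
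stays below a bound independent of the nuclear charges. Solovej proved it for RHF
atoms~\cite{SolovejRHF} and later for Hartree-Fock atoms~\cite{SolovejHF}. For RHF
molecules, Goto~\cite{Goto} obtained $N\le Z+C_K$, assuming that the ratios
$z_i/z_j$ and the distances $|R_i-R_j|$, $i\ne j$, are bounded from below. She left
open whether $C_K$ can be taken linear in $K$. Her proof follows Solovej's scheme,
in which the screened potential is compared with its Thomas-Fermi counterpart on a
sequence of growing length scales. The same scheme has been used in
Thomas-Fermi-Dirac-von Weizs\"acker theory, for atoms in~\cite{FNV} and recently
for arbitrary molecules in~\cite{Wu}. For the many-body Schr\"odinger operator with
$z_j\ge1$, a recent preprint of OpenAI~\cite{OpenAI} shows that strict binding
implies $N\le Z+CK$. That proof also passes from scale to scale by means of local
Thomas-Fermi comparisons.

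Here we prove the following result directly.

\begin{theorem}[Excess charge]
\label{thm.main}
There is a universal constant $C$ with the following property. For any $K\ge1$ and
any nuclear charges and positions, the existence of a minimizer for
$E^{\mathrm{RHF}}(N,Z)$ implies $N\le Z+CK$.
\end{theorem}

\begin{remark}
This contains~\cite[Theorem 1.1]{Goto}, removes both of its hypotheses, and gives
the linear dependence on $K$. We do not recover the comparison with the
Thomas-Fermi screened potential which is also proved in~\cite{Goto}.
\end{remark}

We follow the plan of Benguria and Lieb~\cite{BL} for Thomas-Fermi-von Weizs\"acker
(TFW) theory; see also~\cite{SolovejTFW}. Let $\rho$ be the density of a minimizer
with $N>Z$, let $\mu\le0$ be its chemical potential, and put
$u=V_Z-\rho\star|x|^{-1}+\mu$. The theorem follows from three facts:
\begin{enumerate}
\item The function $(u^2+2\pi\rho)^{1/2}$ is subharmonic away from the nuclei.
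\item At distance at least $2$ from the nuclei, $u\le C$.
\item On all of $\R^3$, $4\pi\sqrt\rho\le u-\inf u+C$.
\end{enumerate}

The first fact is the observation of~\cite{BL}, whose proof carries over to our
model. The way we keep $\mu$ under the square root also appears in~\cite{BS}.

The second fact holds because all levels below $\mu$ are filled. We combine the
coherent state bound of~\cite{LiebTF} with Poisson's equation and an argument of
Keller-Osserman type~\cite{Keller,Osserman}.

The third fact is the new step, and it takes the place of the iteration over
scales. In TFW theory such bounds come from the differential equation for
$\sqrt\rho$, which has no closed analogue in RHF theory. We instead maximize a
function of two points, as in the doubling of variables for viscosity
solutions~\cite{CIL}. The maximum selects one length $\ell$ and one ball, in which
$\rho$ reaches the size $\ell^{-4}$ while $u$ is at most of order $\ell^{-2}$ on
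average. In such a potential the Pauli principle allows only a density of order
$\ell^{-3}$, so $\ell$ cannot be small. The Pauli principle is used through
Lemma~\ref{lem.pauli}, a version for orthonormal functions of the mean value
inequality for potentials in the Kato class (cf.~\cite{AS}).

\section*{Outline}
Section~2 collects the properties of a minimizer and proves fact~(1). Facts~(2)
and~(3) are proved in Sections~3 and~4, which are independent of each other. We
then deduce Theorem~\ref{thm.main}. Only textbook facts about Schr\"odinger
operators and subharmonic functions are assumed (see, e.g.,~\cite{LL}).

\section*{Conventions}
There is nothing to prove if $N\le Z$. From now on $\gamma$ is a minimizer with
$N>Z$, and
\[
\rho\coloneqq\rho_\gamma,\qquad\psi\coloneqq\sqrt\rho,\qquad
d(x)\coloneqq\min_{1\le j\le K}|x-R_j|.
\]
The letters $C$ and $c$ stand for positive universal constants which may change
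from line to line. Numbered constants are also positive and universal, and they
are fixed. We write $[a]_\pm=\max\{\pm a,0\}$, and $S_tf(y)$ is the mean of $f$
over the sphere $\partial B(y,t)$. If $f$ is of class $H^2$ near
$\overline{B(y,t)}$, then Green's formula gives
\begin{equation}
\label{eq.green}
S_tf(y)=f(y)+\frac1{4\pi}\int_{B(y,t)}
\left(\frac1{|x-y|}-\frac1t\right)\Delta f(x)\,dx.
\end{equation}

\section{The reduced Hartree-Fock equation}

We introduce the mean-field potential and operator
\[
\Phi\coloneqq V_Z-\rho\star|x|^{-1},\qquad H\coloneqq-\frac12\Delta-\Phi.
\]
Since $\gamma\in\mathcal P$, we have $\rho\in L^1\cap L^3$, so
$\rho\star|x|^{-1}$ is continuous and vanishes at infinity. Hence $H$ is
self-adjoint on $H^2(\R^3)$ and bounded below, with essential spectrum
$[0,\infty)$. By Fatou's lemma,
\begin{equation}
\label{eq.infinity}
\liminf_{|x|\to\infty}\bigl(-|x|\Phi(x)\bigr)\ge N-Z>0.
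\end{equation}
The next lemma is standard (cf.~\cite{SolovejRHF}). We include its proof.

\begin{lemma}
\label{lem.EL}
There is a $\mu\le0$ such that $\1(H<\mu)\le\gamma\le\1(H\le\mu)$. The projection
$\1(H\le\mu)$ has finite rank.
\end{lemma}

\begin{proof}
Differentiating $\E^{\mathrm{RHF}}(\gamma+t(\gamma'-\gamma))$ at $t=0$, we see that
$\gamma$ minimizes $\tr(H\gamma')$ among all $\gamma'\in\mathcal P$ of trace $N$.
Let $\mu\le0$ be the $\lceil N\rceil$-th min-max value of $H$. Filling the levels
below $\mu$ and putting the remaining mass at energies in $[\mu,\mu+\varepsilon]$,
with $\varepsilon\to0$, shows that $\tr[(H-\mu)\gamma]\le-\tr[H-\mu]_-$. That is,
\[
\tr\bigl([H-\mu]_+\gamma\bigr)+\tr\bigl([H-\mu]_-(1-\gamma)\bigr)\le0.
\]
Both terms are nonnegative, so both vanish. This is the first claim.

Every $f$ in the range of $\1(H\le\mu)$ satisfies
$\int|\nabla f|^2\le2\int[\Phi]_+|f|^2$. By \eqref{eq.infinity}, $[\Phi]_+$ has
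compact support and lies in $L^{3/2}$. The right side is therefore a compact form
with respect to the norm $\|\nabla f\|_2$, and the range must be
finite-dimensional.
\end{proof}

Since $H$ is real, we may replace $\gamma$ by $(\gamma+\overline\gamma)/2$, which
has the same density. Put
\[
u\coloneqq\Phi+\mu.
\]
By Lemma~\ref{lem.EL}, the range of $\1(H\le\mu)$ has a finite orthonormal basis
of real functions $f_i\in H^2(\R^3)$ such that
\begin{equation}
\label{eq.orbitals}
\rho=\sum_in_if_i^2,\qquad\Delta f_i=2(e_i-u)f_i.
\end{equation}
Here $e_i\ge0$ and $0\le n_i\le1$, with $n_i=1$ whenever $e_i>0$. We also have
Poisson's equation
\begin{equation}
\label{eq.poisson}
\Delta u=4\pi\rho-4\pi\sum_{j=1}^Kz_j\delta_{R_j}.
\end{equation}
Since $f_i\in H^2(\R^3)$, the function $\psi$ is continuous and vanishes at
infinity. By elliptic regularity, $u$ and the $f_i$ are smooth away from the
nuclei. The function $u$ tends to $+\infty$ at the nuclei, where we give it this
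value, and to $\mu$ at infinity. By \eqref{eq.infinity} it takes values below
$\mu$. Hence it attains its infimum, and
\begin{equation}
\label{eq.m}
m\coloneqq-\min u>|\mu|.
\end{equation}

\begin{lemma}[Benguria-Lieb function]
\label{lem.BL}
The function $P\coloneqq(u^2+2\pi\rho)^{1/2}$ is subharmonic away from the nuclei.
\end{lemma}

\begin{proof}
We have $P=|\Psi|$, where $\Psi$ is the vector with components $u$ and
$\sqrt{2\pi n_i}\,f_i$. Away from the nuclei, \eqref{eq.orbitals} and
\eqref{eq.poisson} give
\[
\Psi\cdot\Delta\Psi=4\pi u\rho+4\pi\sum_in_i(e_i-u)f_i^2
=4\pi\sum_in_ie_if_i^2\ge0.
\]
Where $P>0$, it follows that
$P\Delta P=\Psi\cdot\Delta\Psi+|\nabla\Psi|^2-|\nabla P|^2\ge0$.
Where $P=0$, the sub-mean value property is trivial.
\end{proof}

\section{Potential estimate}

This section bounds $u$ from above away from the nuclei.

\begin{lemma}[Potential estimate]
\label{lem.potential}
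If $d(y)\ge2$, then $u(y)<C_1$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (Coherent states)
Let $\chi\in C_c^\infty(\R^3)$ be real with $\int\chi^2=1$, and put
$a\coloneqq\int(u\chi^2-\frac12|\nabla\chi|^2)$. We claim that
\begin{equation}
\label{eq.coherent}
c\,[a]_+^{5/2}\le\int\left(u\chi^2+\frac12|\nabla\chi|^2\right)\rho.
\end{equation}
For $k\in\R^3$ let $\chi_k(x)=e^{\mathrm ik\cdot x}\chi(x)$. Since $n_i=1$ when
$e_i>0$, we have $[H-\mu]_-=\sum_in_ie_i|f_i\rangle\langle f_i|$. Hence
\[
\sum_in_ie_i|\langle f_i,\chi_k\rangle|^2
\ge\bigl[-\langle\chi_k,(H-\mu)\chi_k\rangle\bigr]_+
=\left[a-\frac{|k|^2}2\right]_+.
\]
Integrating over $k$ and using Plancherel's theorem, we get
$\sum_in_ie_i\int\chi^2f_i^2\ge c\,[a]_+^{5/2}$. On the other hand, testing the
equation for $f_i$ with $\chi^2f_i$ gives
\[
e_i\int\chi^2f_i^2
=\int\left(u\chi^2+\frac12|\nabla\chi|^2\right)f_i^2
-\frac12\int|\nabla(\chi f_i)|^2.
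\]
We drop the last term and sum with the weights $n_i$ to obtain
\eqref{eq.coherent}.

\textbf{Step 2} (Choice of a ball)
We may assume $u(y)>0$. The ball $\overline{B(y,1)}$ contains no nucleus. Let $x_0$
maximize $(1-|x-y|)^4u(x)$ over this ball, and put
\[
\lambda\coloneqq u(x_0)>0,\qquad r\coloneqq\frac{1-|x_0-y|}4\in(0,1/4].
\]
Then $u(y)\le(4r)^4\lambda$, so it suffices to prove $\lambda\le Cr^{-4}$.

On $\overline{B(x_0,2r)}$ we have $1-|x-y|\ge2r$, and thus $u\le16\lambda$. By
\eqref{eq.green} and \eqref{eq.poisson},
\[
16\lambda\ge S_{2r}u(x_0)\ge\lambda+\frac1{2r}\int_{B(x_0,r)}\rho,
\qquad\text{so}\qquad\int_{B(x_0,r)}\rho\le30r\lambda.
\]
Choose $\chi$ radial about $x_0$ and supported in $B(x_0,r)$, with $\int\chi^2=1$,
$\chi^2\le Cr^{-3}$ and $|\nabla\chi|^2\le Cr^{-5}$. As $u$ is subharmonic in this
ball, $\int u\chi^2\ge\lambda$. Therefore \eqref{eq.coherent} yields
\[
\bigl[\lambda-Cr^{-2}\bigr]_+^{5/2}\le C\bigl(\lambda+r^{-2}\bigr)\lambda r^{-2}.
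\]
Hence either $\lambda\le Cr^{-2}$ or $\lambda^{5/2}\le C\lambda^2r^{-2}$. In both
cases $\lambda\le Cr^{-4}$.
\end{proof}

\section{Density estimate}

We now bound the density by the height of $u$ above its minimum.

\begin{lemma}[Density estimate]
\label{lem.density}
On all of $\R^3$ we have $4\pi\psi\le u+m+C_2$.
\end{lemma}

The proof uses the following consequence of the condition $\gamma\le1$.

\begin{lemma}[Mean value inequality]
\label{lem.pauli}
Let $\Lambda\ge m$ and $v\coloneqq u+\Lambda\ge0$. For all $y\in\R^3$ and $R>0$,
\[
\psi(y)\le R^{-3/2}+\frac1{2\pi}\int_{B(y,R)}\frac{v(x)\psi(x)}{|x-y|}\,dx.
\]
\end{lemma}

\begin{proof}
Let $b_i$ be the mean of $f_i$ over the ball $B(y,R)$, and put
\[
I_i\coloneqq\frac1{2\pi}\int_{B(y,R)}\frac{v(x)|f_i(x)|}{|x-y|}\,dx.
\]
We claim that $|f_i(y)|\le|b_i|+I_i$. Changing the sign of $f_i$ if necessary, we
may assume $f_i(y)>I_i$. Inserting $\Delta f_i=2(e_i+\Lambda)f_i-2vf_i$ into
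\eqref{eq.green}, we find for $0<t\le R$ that
\[
S_tf_i(y)\ge f_i(y)-I_i
+2(e_i+\Lambda)\int_0^ts\left(1-\frac st\right)S_sf_i(y)\,ds.
\]
The continuous function $t\mapsto S_tf_i(y)$ is positive at $t=0$. It has no zero
in $(0,R]$, because at a first zero the right side would be positive. Thus the
integral is nonnegative, and $S_tf_i(y)\ge f_i(y)-I_i$ for all $t\le R$. Averaging
over the ball proves the claim.

By the triangle inequality,
$\psi(y)\le(\sum_in_ib_i^2)^{1/2}+(\sum_in_iI_i^2)^{1/2}$. Since $n_i\le1$,
Bessel's inequality bounds the first term by $|B(y,R)|^{-1/2}\le R^{-3/2}$.
Minkowski's integral inequality bounds the second by the integral term in the
statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.density}]
\textbf{Step 1} (A maximum in two variables)
Consider the upper semicontinuous function
\[
F(x,y)\coloneqq\frac{4\pi\psi(y)}{\bigl(1+|x-y|\,\psi(y)^{1/2}\bigr)^2}-u(x),
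\qquad x,y\in\R^3.
\]
Its first term is at most $4\pi\min\{\psi(y),|x-y|^{-2}\}$, which tends to zero as
$|x|+|y|\to\infty$. So the upper limit of $F$ at infinity is at most $m$. But
$F(x,y)>m$ if $u(x)=-m$ and $\psi(y)>0$. Hence $F$ attains a maximum $\Lambda>m$
at some point $(x_0,y_0)$. Necessarily $\psi(y_0)>0$, and $x_0$ is not a nucleus.
Put
\[
r\coloneqq|x_0-y_0|,\qquad s\coloneqq\psi(y_0)^{-1/2},\qquad\ell\coloneqq r+s.
\]
Then $\Lambda=4\pi\ell^{-2}-u(x_0)$, and for every $x$
\[
4\pi\psi(x)-u(x)=F(x,x)\le\Lambda\le4\pi\ell^{-2}+m.
\]
It therefore suffices to prove $\ell\ge c$.

\textbf{Step 2} (Consequences of maximality)
If $\psi(y)>0$, the inequality $F(x_0,y)\le F(x_0,y_0)$ says that
$|x_0-y|+\psi(y)^{-1/2}\ge\ell$. Thus
\begin{equation}
\label{eq.local}
\psi(y)\le\bigl(\ell-|y-x_0|\bigr)^{-2}\qquad\text{for }y\in B(x_0,\ell).
\end{equation}
Next we show that $r\le4\ell/5$. We may assume $r>0$. Then the function
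$F(x,y_0)=4\pi(|x-y_0|+s)^{-2}-u(x)$ is smooth near its maximum point $x=x_0$, so
its Laplacian there is nonpositive. By \eqref{eq.poisson} and \eqref{eq.local},
this gives
\[
4\pi\left(2-\frac{4s}r\right)\ell^{-4}\le\Delta u(x_0)
=4\pi\rho(x_0)\le4\pi\ell^{-4}.
\]
Hence $r\le4s$, that is, $r\le4\ell/5$. With $T\coloneqq\ell/10$ and
$B\coloneqq B(x_0,9T)$, we conclude that
\begin{equation}
\label{eq.ball}
B(y_0,T)\subset B,\qquad\psi\le T^{-2}\ \text{ on }B,\qquad
\psi(y_0)\ge\ell^{-2}=\frac{T^{-2}}{100}.
\end{equation}

\textbf{Step 3} (The potential near $y_0$)
Let $v\coloneqq u+\Lambda\ge0$, so that $v(x_0)=4\pi\ell^{-2}$. By
\eqref{eq.poisson} and \eqref{eq.ball}, $\Delta v\le4\pi T^{-4}$ in $B$ in the
sense of distributions, whether or not $B$ contains nuclei. Hence
\[
w(x)\coloneqq v(x)+\frac{2\pi}3T^{-4}\bigl(81T^2-|x-x_0|^2\bigr)
\]
is superharmonic in $B$. Moreover $w\ge v\ge0$ in $B$, and $w(x_0)\le CT^{-2}$.

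Put $g(t)\coloneqq t\,S_tw(y_0)$ for $0<t<T$. The radial function
$x\mapsto g(|x|)/|x|$ is superharmonic, and its Laplacian for $x\ne0$ is
$g''(|x|)/|x|$. Thus $g$ is concave. Being also nonnegative, it satisfies
$g(t)\ge g(t_0)\min\{t,T-t\}/T$ for all $t,t_0\in(0,T)$. Consequently,
\[
\frac\pi2T^2g(t_0)\le4\pi\int_0^Tt\,g(t)\,dt
=\int_{B(y_0,T)}w\le\int_Bw\le|B|\,w(x_0)\le CT.
\]
So $g\le C/T$, and for every $\delta\in(0,1)$
\begin{equation}
\label{eq.kato}
\int_{B(y_0,\delta T)}\frac{v(x)}{|x-y_0|}\,dx
\le4\pi\int_0^{\delta T}g(t)\,dt\le C\delta.
\end{equation}

\textbf{Step 4} (Conclusion)
We apply Lemma~\ref{lem.pauli} with $y=y_0$ and $R=\delta T$. By \eqref{eq.ball}
and \eqref{eq.kato},
\[
\frac{T^{-2}}{100}\le\psi(y_0)\le(\delta T)^{-3/2}+C\delta T^{-2}.
\]
Fix a universal $\delta\in(0,1)$ with $C\delta\le1/200$. Then
$T^{1/2}\ge\delta^{3/2}/200$, and so $\ell\ge c$.
\end{proof}

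\section*{Proof of Theorem~\ref{thm.main}}

Let $\Omega\coloneqq\{x\in\R^3\colon u(x)<C_1\}$. This set is open, and its closure
contains no nucleus. By Lemma~\ref{lem.potential} it contains $\{d\ge2\}$. On
$\partial\Omega$ we therefore have $u=C_1$ and $d<2$, and Lemma~\ref{lem.density}
gives
\begin{equation}
\label{eq.boundary}
P\le C_1+\frac{\sqrt{2\pi}}{4\pi}(C_1+m+C_2)\le C_3+\frac m2
\qquad\text{on }\partial\Omega.
\end{equation}
By Lemma~\ref{lem.BL}, $P$ is subharmonic in $\Omega$. It is continuous on
$\overline\Omega$ and tends to $|\mu|$ at infinity. Since $P\ge|u|$ and $u$ attains
its minimum in $\Omega$, the maximum principle yields
\[
m\le\sup_\Omega P\le\max\left\{C_3+\frac m2,\ |\mu|\right\}.
\]
But $m>|\mu|$ by \eqref{eq.m}, so $m\le2C_3$. Now \eqref{eq.boundary} shows that
$P\le2C_3$ on $\partial\Omega$.

The function $P-|\mu|-4C_3\sum_j|x-R_j|^{-1}$ is subharmonic in $\Omega$ and
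vanishes at infinity. It is nonpositive on $\partial\Omega$, because $d<2$ there.
Hence it is nonpositive in $\Omega$. As $\mu\le0$, we obtain
\[
-\Phi(x)=-u(x)-|\mu|\le P(x)-|\mu|\le4C_3\sum_{j=1}^K\frac1{|x-R_j|}
\qquad\text{for }x\in\Omega.
\]
We multiply by $|x|$ and let $|x|\to\infty$. By \eqref{eq.infinity}, it follows
that $N-Z\le4C_3K$.\qed

\end{document}
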